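\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\sdim}{\operatorname{sdim}}

\title{Strong Metric Dimension Parameterized by\\ Cyclomatic Number and Max Leaf Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{strong metric dimension} of a graph is the least number of landmarks such that, for any two vertices, one lies on a shortest path from a landmark to the other. We show that it can be computed in polynomial time for a tree with two added edges, but is $\mathsf{NP}$-hard for a tree with three, and also for graphs of treewidth two. For graphs of bounded max leaf number, it can be computed in polynomial time if and only if $\mathsf{E}=\mathsf{NE}$.
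\end{abstract}

\section{Introduction}

Problems about distances in graphs often resist dynamic programming on tree decompositions. Metric dimension, for instance, is $\mathsf{NP}$-complete already at treewidth two~\cite{Ben}. Such problems tend to become tractable when the input consists of few long paths. Metric dimension is polynomial for graphs that are a bounded number of edges away from a tree~\cite{ELW}, and Eppstein~\cite{Epp} proved it fixed-parameter tractable in the max leaf number. We ask whether the same holds for the stronger kind of landmark set introduced by Seb\H{o} and Tannier~\cite{ST}, whose distances determine the whole metric of the graph.

\begin{definition}
A set $S$ of vertices of a connected graph $G$ is a \emph{strong resolving set} if, for all distinct vertices $u$ and $v$, some $s\in S$ has a shortest path to $u$ through $v$, or a shortest path to $v$ through $u$. The \emph{strong metric dimension} $\sdim(G)$ is the least size of such a set.
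\end{definition}

Oellermann and Peters-Fransen~\cite{OP} proved that computing this invariant is $\mathsf{NP}$-hard. It is polynomial for trees~\cite{ST} and distance-hereditary graphs~\cite{MO}, and has been studied for cactus graphs~\cite{Kuz}. Foucaud et al.~\cite{Fou} proved double-exponential lower bounds in terms of the vertex cover number. The closest earlier result is due to Tale~\cite{Tal}, who recently showed $\mathsf{NP}$-completeness for graphs of constant pathwidth and constant feedback vertex number. As far as we know, the complexity has remained open for planar graphs, for treewidth two, and for both of the following parameters.

\begin{definition}
The \emph{cyclomatic number} of a connected graph is the number of edges outside a spanning tree. Its \emph{max leaf number} is the largest number of leaves that a spanning tree can have.
\end{definition}

We settle all four cases. The problem is polynomial for cyclomatic number at most two (Theorem~\ref{thm:two}). It is $\mathsf{NP}$-complete for cyclomatic number three, even on planar graphs of maximum degree three. It is also $\mathsf{NP}$-complete for feedback vertex number one, treewidth two and pathwidth at most three (Theorem~\ref{thm:three}). The values three, one and two for the cyclomatic number, feedback vertex number and treewidth are best possible unless $\mathsf{P}=\mathsf{NP}$. Finally, the problem is polynomial for every fixed max leaf number if and only if $\mathsf{E}=\mathsf{NE}$ (Theorem~\ref{thm:leaf}). These are the classes of languages decidable in deterministic and nondeterministic time $2^{O(n)}$, respectively.

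Our starting point is the main idea of Eppstein's algorithm. If pairs of vertices from two long paths are plotted as points in the plane, the pairs that a landmark cannot distinguish form a few diagonal segments, whose interactions depend on order and parity. We find the same diagonal structure in the pairs that govern strong metric dimension. Here, however, each diagonal is a set of edges in an auxiliary graph, and acts as a reflection from one path to another. Composing a few of these reflections produces lattices of dimension two or three.

\section{Strong metric dimension versus vertex cover}

We write $d$ for distance, $\vc$ for the minimum size of a vertex cover, and $\alpha$ for the maximum size of an independent set.

\begin{definition}
A vertex $u$ is \emph{maximally distant} from $v$ if no neighbor of $u$ is farther from $v$ than $u$ is. The graph $G_\SR$ has the vertices of $G$, with two distinct vertices adjacent when each is maximally distant from the other.
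\end{definition}

\begin{lemma}[Oellermann and Peters-Fransen~\cite{OP}]
\label{lem:op}
Every connected graph $G$ has $\sdim(G)=\vc(G_\SR)=|V(G)|-\alpha(G_\SR)$.
\end{lemma}

In particular, the decision problem belongs to $\mathsf{NP}$. The next facts follow directly from the definition of $G_\SR$.

\begin{observation}
\label{obs:leaves}
The cut vertices of $G$ are isolated in $G_\SR$, and the leaves of $G$ form a clique in $G_\SR$. Attaching a tree to a vertex $w$ does not change the adjacencies of $G_\SR$ among the old vertices other than~$w$.
\end{observation}

We will also use two known lemmas. For the second, cut a graph at every vertex whose degree is not two, and call the resulting paths and cycles its \emph{branches}.

\begin{lemma}[vertex folding~\cite{CKJ}]
\label{lem:fold}
If a vertex has exactly two neighbors, and they are not adjacent, then merging these three vertices into one decreases $\vc$ by exactly one.
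\end{lemma}

\begin{lemma}[Eppstein~\cite{Epp}]
\label{lem:branches}
A connected graph with max leaf number $\ell$ and $b>0$ branches has $\ell\le 2b$ and $b=O(\ell^2)$.
\end{lemma}

\section{Cyclomatic number}

\subsection{Shadows}

We begin by describing $G_\SR$ for the graphs that underlie all of our results.

\begin{definition}
An \emph{ear system} consists of a tree $T$ and paths called \emph{ears}. Each ear has two distinct ends on $T$, and its interior is disjoint from $T$ and from the other ears. The \emph{base} $I_i$ of ear $i$ is the path in $T$ between its ends. We require every ear to be at least as long as its base. A \emph{node} is a vertex of $T$ that is an end of an ear or has degree other than two in $T$.
\end{definition}

Ear $i$ and its base form a cycle $C_i$. The \emph{shadow} of an interior vertex of the ear is the diametrically opposite point of $C_i$, which is a vertex or the midpoint of an edge. Call a vertex \emph{special} if it is a node, or if it is an interior ear vertex whose shadow is within distance $1/2$ of a node along its cycle. Call an interior ear vertex a \emph{copy} if its shadow lies on the base, and \emph{idle} otherwise. The \emph{position} of a copy is its shadow, and the position of a vertex of $T$ is the vertex itself. When two bases share an edge, their intersection is a path, and the \emph{mirror} of the two ears is the reflection that reverses this path.

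\begin{lemma}
\label{lem:shadow}
In an ear system $G$, two non-special vertices are adjacent in $G_\SR$ exactly in the following cases.
\begin{enumerate}
\item One is a vertex of $T$, the other is a copy, and their positions are within $1/2$ of each other.
\item They are copies on different ears, both positions lie in the intersection of the two bases, and the mirror takes one position to within $1/2$ of the other.
\item They are idle vertices of one ear, and each is within $1/2$ of the shadow of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing an ear by its base never lengthens a walk, so $T$ and each $C_i$ are isometric subgraphs. Hence a non-special vertex of $T$ is not maximally distant from any vertex of $T$. Also, two interior vertices of one ear are adjacent in $G_\SR$ exactly when each is within $1/2$ of the shadow of the other. For non-special vertices this is the third case.

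Now let $u$ be a non-special interior vertex of ear $i$. Let $l$ and $r$ be the ends of the ear, let $D$ be the length of $I_i$, and let $H_i$ be half the length of $C_i$. If $u$ is $x$ steps from $l$ along the ear, give it the coordinate $p=H_i-x$. For a copy, $p$ is the distance from $l$ to its shadow. For an idle vertex, $p\le-1$ or $p\ge D+1$.

Let $v$ be any vertex not interior to ear $i$. The best routes from $u$ to $v$ that leave the ear at $l$ and at $r$ have lengths $H_i-p+d(l,v)$ and $H_i+p-D+d(r,v)$. A step along the ear lengthens one of them and shortens the other. So $u$ is maximally distant from $v$ exactly when they differ by at most one, that is, when
\begin{equation}
\label{eq:test}
|p-\pi_i(v)|\le\tfrac12,\qquad\text{where }\pi_i(v)=\tfrac12\bigl(D+d(l,v)-d(r,v)\bigr).
\end{equation}
Since $0\le\pi_i(v)\le D$, this fails when $u$ is idle. Since $u$ is not special, it also fails when $\pi_i(v)$ is the coordinate of a node.

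If $v\in T$, then $\pi_i(v)$ is the coordinate of the vertex of $I_i$ nearest to $v$, which is a node unless $v\in I_i$. So (\ref{eq:test}) holds exactly when $v$ is within $1/2$ of the shadow of $u$. Such a $v$ has degree two and is opposite to $u$ on $C_i$, so it is maximally distant from $u$ in turn. This is the first case.

Finally, let $v$ be interior to another ear $j$, with coordinate $q$. Comparing its two routes gives, for $z\in T$,
\[
d(v,z)=d(z,I_j)+H_j-|q-\pi_j(z)|.
\]
If the two bases share no edge, then $\pi_j(l)=\pi_j(r)$. It follows that $\pi_i(v)$ is the coordinate of the vertex of $I_i$ nearest to $I_j$, a node. Otherwise, shift and orient the coordinates of the two bases so that they agree on the intersection $[a,b]$. Substituting $z=l$ and $z=r$ gives
\[
\pi_i(v)=\tfrac12\bigl(a+b-|q-a|+|q-b|\bigr).
\]
This equals $a+b-q$ when $a\le q\le b$, and is the coordinate of one of the nodes $a,b$ otherwise. Thus (\ref{eq:test}) holds exactly in the second case, which is symmetric in $u$ and $v$.
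\end{proof}

In Eppstein's picture, the second case is a diagonal $p+q\approx a+b$. Its thickness is one or two points, according to whether the two cycles have equal or opposite parity.

\subsection{The algorithm}

With two ears there is at most one mirror, so the diagonals cannot be composed into anything large.

\begin{theorem}
\label{thm:two}
The strong metric dimension of a graph of cyclomatic number at most two can be computed in polynomial time.
\end{theorem}

\begin{proof}
For a tree with at least two vertices, Lemma~\ref{lem:op} and Observation~\ref{obs:leaves} show that the answer is the number of leaves minus one. Otherwise, let $K$ be the graph left after repeatedly deleting leaves from $G$. A vertex cover of $G_\SR$ omits at most one leaf of $G$, and we try all choices. After including the other leaves and all neighbors of an omitted leaf, it remains, by Observation~\ref{obs:leaves}, to cover an induced subgraph of $K_\SR$. It therefore suffices to show that $K_\SR$ has bounded treewidth.

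The graph $K$ is a cycle, two cycles joined by a possibly trivial path, or three paths with common ends. It is an ear system with at most two ears and four nodes. In the first two cases, choose each base to be a single edge, incident to the joining path if there is one. In the third, let $T$ be the shortest of the three paths. Delete the $O(1)$ special vertices from $K_\SR$. By Lemma~\ref{lem:shadow}, the idle vertices now form paths and cycles, with no edges to the other vertices.

In the first two cases, the other vertices are isolated. In the third, label each of them by the distance from its position to the nearer end of $T$. Each label is a multiple of $1/2$ and is used at most six times, and adjacent labels differ by at most $1/2$. Sorting by label gives an ordering of bounded bandwidth.
\end{proof}

\subsection{The reduction}

Let $F$ be an instance of vertex cover with $m$ edges and no isolated vertices. Put $B=100m$ and $R=B^3$. We take $T$ to be a path of consecutive integers, equal to the union of the bases, and use one of two families of bases, listed in the order $I_1,I_2,\dots$:
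\begin{align*}
\text{(A)}\quad&[-R-1,\,R],\quad[-R,\,R+B],\quad[-R+B^2,\,R+B+1];\\
\text{(B)}\quad&[-R,\,R+B^2+B+1],\quad[-R,\,R],\quad[-R,\,R+B^2],\quad[-R,\,R+B^2+B].
\end{align*}
Ear $1$ is one edge longer than its base, so its shadows are half-integers. Every other ear has the same length as its base. Call the resulting ear system~$K$.

\begin{lemma}
\label{lem:draw}
For either family, we can find in polynomial time a set $U$ of non-special vertices of $K$ with
\[
\vc(K_\SR[U])=\vc(F)+\tfrac12\bigl(|U|-|V(F)|\bigr).
\]
\end{lemma}

\begin{proof}
Write the position $x+yB+zB^2$ as the point $(x,y,z)$, and let $e_1,e_2,e_3$ be the unit vectors. All points used below have $|x|,|y|,|z|\le 20m+2$. They therefore lie on every base, far from the nodes, and addition of two of them involves no carries. Let $t(p)$ be the vertex of $T$ at position $p$, and let $u_i(p)$ be the copy on ear $i$ at position $p$. The mirror of ears $i$ and $j$ is a map $p\mapsto s_{ij}-p$. In both families, the set of values $s_{ij}$ is $\{0,e_3,e_2+e_3\}$, with $s_{12}=0$ and $s_{13}=e_3$.

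By Lemma~\ref{lem:shadow}, $K_\SR$ contains the following walks.
\begin{itemize}
\item A \emph{slide} is the walk $t(p),\ u_1(p+\frac12e_1),\ t(p+e_1)$.
\item A \emph{flip} is a three-edge walk from $t(p)$ to $t(s_{ij}-p)$ through copies on ears $i$ and $j$. Two flips lead from $t(p)$ to $t(p+e_2)$.
\item A \emph{climb} is the walk $t(p),\ u_2(p),\ u_1(-p+\frac12e_1),\ u_3(p+e_3),\ t(p+e_3)$.
\end{itemize}

Number the vertex--edge incidences of $F$ by $10,20,\dots,20m$, with those of each vertex consecutive. Represent each vertex by a \emph{bar}, the path formed by slides along the line $y=10$, $z=0$ from its first incidence number to its last. The bars are induced paths with no edges between them. Every other neighbor of a bar either has $y=10$ and $z=0$, or is a copy $u_j$ with $j\ne1$, $y\in\{-10,-9\}$ and $z\in\{0,1\}$.

Suppose that the $k$th edge of $F$ has incidence numbers $a$ and $b$, and put $h=10k$. Let $\Gamma_k$ be the polygonal curve through
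\[
(a,10,0),\ (a,10,h),\ (a,0,h),\ (-b,0,h),\ (-b,-10,h),\ (-b,-10,0).
\]
Form a walk that climbs from $t(a,10,0)$ to $t(a,10,h)$ and follows the three horizontal segments of $\Gamma_k$ by slides and pairs of flips. It then flips from $t(-b,-10,h)$ to $t(b,10,-h)$, and climbs to $t(b,10,0)$. By the description of the neighbors of the bars, the only interior vertices of this walk that lie on or next to a bar are the first and the last. These are $u_2(a,10,0)$ and $u_3(b,10,0)$, and each has exactly one neighbor on the bars. Let $Q_k$ be a shortest path between them using only interior vertices of the walk. It is an induced path.

The $2m$ curves $\Gamma_k$ and $-\Gamma_k$ are vertex-disjoint paths in the grid $10\mathbb{Z}^3$. Indeed, their endpoints are distinct, and otherwise the curves $\Gamma_k$ lie in $z>0$. They also have distinct vertical lines and distinct heights $h$, and each horizontal part meets the planes $y=\pm10$ only at its own vertical lines. Thus any two of the curves are at $L_\infty$ distance at least $10$. Each vertex of the $k$th walk has its position within distance $2$ of $\Gamma_k$ or of $-\Gamma_k$. A neighbor of a vertex at $p$ has its position within distance $1$ of $p$ or of $-p$. So different paths $Q_k$ are disjoint and have no edges between them.

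Give a vertex of the $k$th walk the sign $+$ if it is near $\Gamma_k$, and $-$ if it is near $-\Gamma_k$. An edge between $T$ and a copy preserves the sign, and an edge between two copies reverses it. Color black the positive vertices of $T$ and the negative copies, and color the rest white. Every edge then changes color. Since $t(a,10,0)$ is black and $t(b,10,0)$ is white, $Q_k$ together with its two edges to the bars has odd length.

Let $U$ consist of the bars and the paths $Q_k$. Folding the copies on each bar contracts that bar to one vertex. Further folds shorten each odd connecting path to one edge, as in Poljak's subdivision argument~\cite{Pol}. The result is $F$. Each fold removes two vertices, so the formula follows from Lemma~\ref{lem:fold}.
\end{proof}

\begin{theorem}
\label{thm:three}
Testing whether the strong metric dimension is at most a given number is $\mathsf{NP}$-complete on each of the following classes:
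\begin{enumerate}
\item planar graphs of maximum degree three and cyclomatic number three;
\item graphs of feedback vertex number one, treewidth two, pathwidth at most three, and cyclomatic number four.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ consist of eight disjoint copies of an instance $F_0$ of vertex cover, and construct $K$ and $U$ as above. Form $G$ by attaching a leaf to every vertex of $K$ that is neither a node nor in $U$. Let $\lambda$ be the number of leaves. In $G_\SR$ the leaves form a clique, their attachment points are isolated, and $U$ induces $K_\SR[U]$. There are at most six nodes, so
\[
\lambda-1+\vc(K_\SR[U])\ \le\ \sdim(G)\ \le\ \lambda+6+\vc(K_\SR[U]).
\]
By Lemma~\ref{lem:draw}, $\sdim(G)$ exceeds $8\vc(F_0)$ by a known quantity plus a number between $0$ and $7$. This gives a many-one reduction.

For family (A), $K$ is a subdivision of $K_4$, so $G$ is in the first class. For family (B), deleting the vertex $-R$ from $G$ leaves a tree, in which the removal of one path leaves only caterpillars. This tree has pathwidth at most two, so $G$ is in the second class.
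\end{proof}

\section{Max leaf number}

The leaves in the preceding reduction encode the input, and they are no longer available when the max leaf number is bounded. An $n$-vertex graph is then described by $O(\log n)$ bits, so $\mathsf{NP}$-hardness would imply $\mathsf{P}=\mathsf{NP}$~\cite{Mah}. We instead reduce from languages over a one-letter alphabet. Such languages have been used before for lower bounds on model checking~\cite{CMR,Lam}.

\subsection{Periodic graphs}

\begin{definition}
Let $\Pi$ be a simple graph, the \emph{pattern}. Assign an integer \emph{shift} $c_{ij}=-c_{ji}$ to each edge $ij$, and a nonempty interval of integers $W_i$, its \emph{window}, to each vertex $i$. The resulting \emph{periodic graph} has the vertices $(i,x)$ with $x\in W_i$. Two vertices $(i,x)$ and $(j,x')$ are adjacent when $ij$ is an edge of $\Pi$ and $x'=x+c_{ij}$.
\end{definition}

The next lemma is a form of the known hardness of periodically specified problems and of tilings whose only input is their size~\cite{MHSR,GI}.

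\begin{lemma}
\label{lem:tile}
For each language $L\subseteq\{1\}^*$ in $\mathsf{NP}$ there is a pattern $\Pi$ with the following property. From $1^n$, with $n\ge1$, we can compute in polynomial time a number $A$, and shifts and windows of polynomial magnitude, whose periodic graph $F$ has $\alpha(F)=A$ if $1^n\in L$ and $\alpha(F)<A$ otherwise.
\end{lemma}

\begin{proof}
Take a one-tape nondeterministic machine for $L$ that, on accepting, returns to its first cell and idles. Let $w$ be a polynomial in $n$ exceeding both $n+4$ and the running time plus four. Write $w$ successive configurations as one string $\sigma$, each padded to length $w$ and beginning and ending with $\#$. For $1\le x\le X=w^2-w-2$, the \emph{tile} at $x$ is the array with rows $\sigma_x\sigma_{x+1}\sigma_{x+2}$ and $\sigma_{x+w}\sigma_{x+w+1}\sigma_{x+w+2}$.

As in the Cook--Levin theorem~\cite{Sip}, $\sigma$ is an accepting computation exactly when three conditions hold. The first configuration is the initial one, the last has the accepting state at its first cell, and every tile belongs to a fixed finite set. (Tiles that straddle two configurations need only keep the symbols $\#$ aligned.) Since the input is $1^n$, these conditions divide $[1,X]$ into a fixed number of intervals, each with a fixed set of allowed tiles. A sequence of tiles comes from a string exactly when tiles at distance $1$ or $w$ agree where they overlap.

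The pattern has four layers. Each layer has one vertex for each interval and each tile allowed in it, with that interval as its window. Within a layer, join all vertices belonging to the same interval, with shift $0$. Between layers $k$ and $k+1$, for $k=1,2,3$, join vertices with different tiles, with shift $0$. From layer $1$ to layer $3$, join tiles that would disagree at distance $1$, with shift $1$. From layer $1$ to layer $4$, join tiles that would disagree at distance $w$, with shift $w$. This pattern is simple.

The graph $F$ is partitioned into $A=4X$ cliques, one for each layer and each $x$. An independent set that meets all of them chooses the same tiles in all four layers, and these tiles form an accepting computation. Conversely, an accepting computation gives such a set.
\end{proof}

\subsection{Erasers}

From now on every ear has the same length as its base, so all interior ear vertices are copies with integer positions. Define the \emph{mirror graph} of such an ear system by applying the first two rules of Lemma~\ref{lem:shadow} to all vertices, including the special ones. Its independence number differs from $\alpha(G_\SR)$ by at most the number of special vertices.

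Without leaves, we need another way to remove unwanted vertices from the mirror graph. Suppose that the system has $t$ ears, which we call \emph{original}, and put $M=2t+17$.

\begin{definition}
A \emph{segment} is a path $P_0$ in $T$ with no node in its interior. To add an \emph{eraser} on $P_0$, attach to one of its ends three new paths $P_1,P_2,P_3$ of $T$, each as long as $P_0$. Then add $M$ ears on each of the four bases $P_0\cup P_1$, $P_1\cup P_2$, $P_2\cup P_3$ and $P_3\cup P_1$.
\end{definition}

\begin{lemma}
\label{lem:erase}
Add erasers on edge-disjoint segments of lengths $y_1,\dots,y_k$. Let $Z$ be the subgraph of the original mirror graph induced by the vertices whose positions lie on none of these segments. Then the new mirror graph has independence number
\[
\alpha(Z)+\beta\sum_{i=1}^k\left\lfloor\frac{y_i-1}{2}\right\rfloor+O(kM),
\]
where $\beta$ is an integer depending only on $t$.
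\end{lemma}

\begin{proof}
Consider one eraser, with paths of length $y$, and measure distances from their common end. For $0<s<y/2$, put $\bar s=y-s$. Define a \emph{block} to consist of all vertices positioned on $P_0,\dots,P_3$ at distance $s$ or $\bar s$. Delete the $O(kM)$ vertices that belong neither to $Z$ nor to a block.

The base of an original ear either contains $P_0$ or shares no edge with it. So the only vertices of a block with neighbors outside it are its copies on original ears, of which there are at most $2t$. Removing these leaves a graph that is the same for every block. Let $\beta$ be its independence number. It suffices to show that a maximum independent set contains no original copy in any block.

Let $(i,j,s)$ denote the class of $M$ copies that lie on ears with base $P_i\cup P_j$ and are positioned on $P_i$ at distance $s$. The edges among the sixteen classes of a block are of two kinds:
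\begin{itemize}
\item $(i,j,s)$ and $(j,i,s)$ are joined by all edges but a perfect matching;
\item $(i,j,s)$ and $(i,j',\bar s)$ are completely joined when $j\ne j'$.
\end{itemize}
The same holds with $s$ and $\bar s$ exchanged. Hence the eight classes $(0,1,\cdot)$, $(2,1,\cdot)$, $(3,2,\cdot)$ and $(1,3,\cdot)$ form an independent set, and $\beta\ge8M$.

Now suppose that an independent set $I$ contains an original copy in the block. Then it avoids one of the two classes $(0,1,\cdot)$. The fourteen classes that are not positioned on $P_0$ form the cycle
\[
(1,0,s),\ (1,2,\bar s),\ (2,1,\bar s),\ (2,3,s),\ (3,2,s),\ (3,1,\bar s),\ (1,3,\bar s)
\]
and the cycle obtained by exchanging $s$ and $\bar s$. A class that contains two members of $I$ excludes the adjacent classes entirely. So each cycle contains at most $3M+4$ members of $I$. Counting also the eight vertices of $T$ and the original copies, the block contains at most
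\[
2(3M+4)+M+8+2t<8M
\]
members of $I$. Replacing them by an independent set of size $\beta$ that avoids the original copies makes $I$ larger.
\end{proof}

\subsection{The reduction}

\begin{lemma}
\label{lem:realize}
For every pattern $\Pi$ there is a constant $C$ with the following property. Given a periodic graph $F$ with pattern $\Pi$, windows in $[1,N-1]$ and shifts of absolute value less than $N$, we can construct in time polynomial in $N$ a graph $G$ with at most $C$ branches, and a number $E$, such that $|\alpha(G_\SR)-\alpha(F)-E|\le C$.
\end{lemma}

\begin{proof}
Let $T$ be a subdivided star with a leg of length $13N$ for each vertex $i$ of $\Pi$. The \emph{depth} of a position is its distance from the center. Depths strictly between $2N$ and $5N$ are \emph{live}, and the vertex of leg $i$ at live depth $3N+x$ is named $(i,x)$. We add two kinds of ears.
\begin{itemize}
\item For each edge $ij$ of $\Pi$ with $i<j$, add two \emph{twin} ears from depth $12N$ on leg $i$ to depth $12N+c_{ij}$ on leg $j$.
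\item On each leg $i$, add two \emph{margin} ears, one from the center to depth $3N+\min W_i$, and one from depth $3N+\max W_i$ to depth $13N$.
\end{itemize}
Cut the depth ranges $[0,2N]$ and $[5N,13N]$ of each leg into segments at the nodes, and add an eraser on each segment. This defines $G$. Its numbers of nodes, ears and branches are bounded in terms of $\Pi$. By Lemmas~\ref{lem:shadow} and~\ref{lem:erase}, it suffices to relate $\alpha(F)$ to $\alpha(Z)$, where $Z$ is the part of the original mirror graph at live positions.

The mirror of two twins takes a live position $(i,x)$ to depth $3N+x+c_{ij}$ on leg $j$. No other mirror takes a live position to a live position. To see this, note that $\Pi$ is simple, so any other two bases that share an edge intersect within a single leg. There are three possible depth ranges for this intersection.
\begin{itemize}
\item If it is $[0,a]$ with $a\ge11N$, live depths are reflected to depths above $6N$.
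\item If it is $[0,a]$ with $a<4N$, they are reflected to depths below $2N$.
\item If it is $[a,b]$ with $a\ge3N$ and $b\ge11N$, they are reflected to depths above $9N$.
\end{itemize}

Therefore $Z$ consists of the live vertices of $T$, together with some three-edge paths and some pendant copies. Two three-edge paths join $(i,x)$ to $(j,x+c_{ij})$ whenever $ij$ is an edge of $\Pi$ and both vertices are live. A copy is pendant if it lies on a margin ear, or if its partner on the twin ear is not live. If $x\notin W_i$, then $(i,x)$ has a pendant neighbor on a margin ear. If $x\in W_i$, then every $(j,x+c_{ij})$ is live, and $(i,x)$ has no pendant neighbor.

Let $E_0$ count the three-edge paths and the pendant copies. We claim that $\alpha(Z)=\alpha(F)+E_0$. An independent set of $F$ can be extended by all pendant copies and one interior vertex of each path. Conversely, take an independent set of $Z$. If it contains a vertex of $T$ with a pendant neighbor, exchange the two. If it contains both ends of a three-edge path, exchange one end for its neighbor on that path. When no more exchanges are possible, its vertices in $T$ form an independent set of $F$, and it has at most $E_0$ other vertices. This proves the claim, and we take $E$ to be $E_0$ plus the middle term of Lemma~\ref{lem:erase}.
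\end{proof}

\begin{theorem}
\label{thm:leaf}
There is a constant $\ell_0$ for which the following are equivalent.
\begin{enumerate}
\item Strong metric dimension can be computed in polynomial time on graphs of max leaf number at most $\ell_0$.
\item It can be computed in time $n^{O(\ell^2)}$ on $n$-vertex graphs of max leaf number $\ell$.
\item $\mathsf{E}=\mathsf{NE}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). For (3) implies (2), describe a graph by listing the ends and binary lengths of its branches. By Lemma~\ref{lem:branches}, this takes $O(\ell^2\log n)$ bits. The size of a graph is at most singly exponential in the length of its description, so testing $\sdim(G)\le k$ from this description is in $\mathsf{NE}$. If it is in $\mathsf{E}$, we get time $2^{O(\ell^2\log n)}$.

For (1) implies (3), we use Book's translation to a one-letter alphabet~\cite{Boo}. Let $J$ be the binary language of triples consisting of a nondeterministic machine, an input, and a number of steps written in binary, such that the machine accepts the input within that many steps. Then $J\in\mathsf{NE}$, and every language in $\mathsf{NE}$ reduces to $J$ in polynomial time with a linear increase in length. Let $L$ consist of the words $1^n$ for which the binary expansion of $n$ is a $1$ followed by a word of $J$. Then $L\in\mathsf{NP}$, and $L\in\mathsf{P}$ would imply $J\in\mathsf{E}$ and hence $\mathsf{E}=\mathsf{NE}$.

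Take the pattern for $L$ from Lemma~\ref{lem:tile} and its constant $C$ from Lemma~\ref{lem:realize}. Put $\ell_0=2C$ and $r=2C+1$. Given $1^n$, compute $F$ and $A$. Multiply every shift by $r$, and replace every window $[a,b]$ by $[ra,rb+r-1]$. The new periodic graph is a disjoint union of $r$ copies of $F$, one for each residue modulo $r$. Apply Lemma~\ref{lem:realize} to it. The resulting graph $G$ has max leaf number at most $\ell_0$, by Lemma~\ref{lem:branches}.

If $1^n\in L$, then $\alpha(G_\SR)\ge E+rA-C$. Otherwise $\alpha(G_\SR)\le E+r(A-1)+C$, which is smaller. By Lemma~\ref{lem:op}, the value $\sdim(G)$ distinguishes these cases, so (1) implies $L\in\mathsf{P}$.
\end{proof}

\begin{corollary}
Unless $\mathsf{E}=\mathsf{NE}$, strong metric dimension parameterized by max leaf number is not in $\mathsf{XP}$, and in particular is not fixed-parameter tractable.
\end{corollary}

\section{Conclusions}

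The diagonal structure that makes metric dimension tractable on graphs with few branches is also present for strong metric dimension, where it yields an algorithm for cyclomatic number two and hardness from three on. Our constant $\ell_0$ comes from a universal Turing machine and is very large. We do not know how far it can be lowered, or whether Theorem~\ref{thm:leaf} holds for planar graphs.

Two small classes also remain. Our hard instances of treewidth two have cyclomatic number four, which leaves open the case of treewidth two and cyclomatic number three. They also contain subdivisions of $K_{2,3}$, so they are not outerplanar. Can the strong metric dimension of an outerplanar graph be computed in polynomial time?

\end{document}
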